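\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\At}{\mathit{At}}
\newcommand{\Lang}{\mathcal L}
\newcommand{\NN}{\mathbb N}
\newcommand{\bigO}{\mathcal O}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\sem}[1]{[\![#1]\!]_H}
\newcommand{\enc}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mon}{\operatorname{mon}}

\title{GKAT with Commutativity Hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many program transformations rest on the assumption that two actions, or an
action and a test, commute. Kleene Algebra with Tests (KAT) becomes undecidable
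under such assumptions. We prove that its guarded fragment GKAT remains
decidable, whichever primitive actions and tests are declared to commute.
Equivalence is decidable in polynomial time for a fixed signature and fixed
hypotheses, and is PSPACE-complete when these are part of the input. The
procedure decides validity in all relational models, which we show to coincide
with validity in all $*$-continuous KATs. Hoare hypotheses and word hypotheses
can be added under a non-interference condition. Without that condition, Hoare
hypotheses and a single commuting pair of actions make equivalence undecidable.
As an application, strong equivalence of conservative program schemas is
decidable and PSPACE-complete.
\end{abstract}

\section{Introduction}

\emph{Guarded Kleene Algebra with Tests (GKAT)}~\cite{Smolka} is the part of
\emph{Kleene Algebra with Tests (KAT)}~\cite{KAT} that describes deterministic
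\texttt{while} programs. Its actions and tests are uninterpreted, so any fact
about them that a program transformation needs must be supplied as a hypothesis.
Rot, Schmid and Wagemaker~\cite{RSW} recently began the study of hypotheses in
GKAT. They decide equivalence under \emph{Hoare hypotheses} $bp=bpc$ and under
the more general \emph{word hypotheses}, both of which rule out some executions.
They ask whether more general hypotheses can be added, and point out that it is
not even clear how to interpret these while retaining determinism.

We answer this question for \emph{commutativity hypotheses} $pq=qp$ and $tp=pt$,
which are used throughout the verification of compiler optimisations in
KAT~\cite{KozenPatron}. For an example, write $e^{(b)}$ for the loop
\texttt{while} $b$ \texttt{do} $e$, and consider fusing two loops:
\begin{equation}\label{eq:fusion}
  q^{(t)}\,p^{(s)} \;=\; (pq)^{(s\wedge t)}\,p^{(s)}\,q^{(t)} .
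\end{equation}
This is correct if $p$ commutes with $q$ and $t$, and $q$ commutes with $s$. The
two sides perform their actions in different orders, so deleting executions
cannot account for~\eqref{eq:fusion}. They also drift arbitrarily far apart, so
they cannot be compared through a bounded queue of recent actions. Nor can we
pass the problem to KAT, where commutativity hypotheses are
undecidable~\cite{KozenComplexity}.

Our main result (Theorem~\ref{thm:main}) is that \emph{GKAT is decidable under
every set of commutativity hypotheses}. For a fixed signature and fixed
hypotheses the problem is in polynomial time. With both as input it is
PSPACE-complete, which is the complexity of KAT with no hypotheses at all. The
theorem also admits Hoare and word hypotheses, and postconditions of programs
with loops, provided that the commutations do not interfere with them. This
proviso is vacuous in the setting of~\cite{RSW}, and it cannot be dropped
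(Theorem~\ref{thm:undecidable}).

The main difficulty comes from tests that are affected by several commuting
actions. If $p$ and $q$ both affect $t$, then an execution of $pq$ and an
execution of $qp$ observe $t$ in different intermediate states. Equivalent
programs therefore do not just read the same input in different orders: they
read different inputs. We deal with this by recording a positive outcome of $t$
as a letter $t$, and a negative outcome as the formal difference $1-t$.
Observations that do not matter then cancel, and we prove that program
equivalence becomes equality of two integer series in partially commuting
letters. That equality is decidable by a theorem of Harju and
Karhum\"aki~\cite{HK}.

After the preliminaries in Section~\ref{sec:prelims}, Section~\ref{sec:comm}
gives a deterministic semantics for the hypotheses and proves that it captures
validity in the standard classes of models. Section~\ref{sec:decide} contains
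the decision procedure and the lower bounds. In Section~\ref{sec:schemas} we
turn to first-order programs whose assignments have the form
$x\leftarrow\mathsf f(\dots,x,\dots)$, called \emph{conservative schemas}. We
show that commutativity explains all equivalences between them, which settles
their equivalence problem.

\paragraph{Related work.}
Kleene algebra with commutativity hypotheses is undecidable with or without
$*$-continuity~\cite{KozenComplexity,Kuznetsov,AZG}. One response is to restrict
the commutation relation, as in the recent work on transitive
relations~\cite{Xu}. We restrict the programs instead.

Each of our two kinds of commutation has been treated on its own. Tests that are
preserved by actions go back to Yanov~\cite{Yanov}, and are a case of the Hoare
hypotheses of~\cite{RSW}. Zakharov~\cite{Zakharov} gives polynomial-time
algorithms for programs with commuting actions and unconstrained tests, and
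monotone tests are treated in~\cite{ZZ}. Our semantics follows the style of these
papers. The two kinds together can express deterministic multitape automata: each
tape has an action that advances its head, and tests that only this action
affects. Equivalence of such automata was a long-standing problem, solved
in~\cite{HK}, and its complexity is studied in~\cite{Worrell,ACDM,ACM}. To our
knowledge, no decision procedure for arbitrary patterns of commutation was known.
Representing test outcomes by $X$ and $1-X$ is due to Blum, Chandra and
Wegman~\cite{BCW}, who used it for finite read-once branching programs. Our space
bound adapts the basis isolation method of~\cite{AGKS}, applied one tape at a
time as the hitting sets are in~\cite{ACDM}.

Strong equivalence of program schemas is undecidable in general~\cite{LPP}. For
conservative schemas it was shown decidable under further restrictions: for
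schemas that are also free and linear~\cite{Laurence}, and for non-degenerate
bases of rank one~\cite{GLS,GS}. We need neither restriction.

\section{Guarded Kleene Algebra with Tests}\label{sec:prelims}

Fix disjoint finite sets $\Sigma$ of \emph{actions} and $T$ of \emph{primitive
tests}. With $p\in\Sigma$, and $b$ ranging over Boolean expressions in $T$, the
\emph{GKAT expressions} are
\[
  e,f ::= b \mid p \mid e+_b f \mid ef \mid e^{(b)} .
\]
They are read as KAT expressions by $e+_bf=be+\bar bf$ and
$e^{(b)}=(be)^*\bar b$.

\paragraph{Languages and automata.}
An \emph{atom} $\alpha\in\At$ is a truth assignment to $T$, which we identify
with the corresponding conjunction of literals. A \emph{guarded string} is a word
$w=\alpha_0p_1\alpha_1\cdots p_n\alpha_n$ with $\alpha_i\in\At$, $p_i\in\Sigma$
and $n\ge0$. Its \emph{guarded substrings} are its factors that begin and end
with an atom. Every KAT expression $e$ denotes a set $\Lang(e)$ of guarded
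strings~\cite{KozenSmith}.

A \emph{GKAT automaton} is a finite set $X$ with a map
$\delta\colon\At\times X\to\{\bot,\top\}+\Sigma\times X$. The language
$\Lang(x)$ of a state is defined inductively: $\alpha\in\Lang(x)$ if
$\delta(\alpha,x)=\top$, and $\alpha pw\in\Lang(x)$ if $\delta(\alpha,x)=(p,y)$
and $w\in\Lang(y)$. The language of a GKAT expression $e$ is that of a state in
an automaton with $\bigO(|e|)$ states~\cite{Smolka}, and each value
$\delta(\alpha,x)$ can be computed from $e$ and $\alpha$ in polynomial time. By a
\emph{program} we mean a state of a GKAT automaton. Programs are given to
algorithms as GKAT expressions or, in Section~\ref{sec:schemas}, as flowcharts.

\paragraph{Models.}
A \emph{model} is a $*$-continuous KAT together with an interpretation of
$\Sigma$ and $T$. In a model, the value of a KAT expression $e$ is the supremum
of the values of the strings in $\Lang(e)$~\cite{KozenSmith}. The language of any
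program is denoted by a KAT expression, so this also defines the value of a
program. A \emph{relational model} interprets actions as binary relations on a
set of states, and tests as subsets. There, $e$ relates two states exactly when
some path between them is labelled by a string in $\Lang(e)$. A relational model
is \emph{deterministic} if the actions are partial functions, and \emph{acyclic}
if no nonempty path returns to its first state.

\paragraph{Traces.}
Given an alphabet with a symmetric and irreflexive commutation relation, write
$z\sim z'$ if the words $z,z'$ are related by a sequence of swaps of adjacent
commuting letters. The classes of $\sim$ are called \emph{traces}, and they form
a cancellative monoid. We use the \emph{projection lemma}~\cite{CoriPerrin}:
$z\sim z'$ if and only if $z$ and $z'$ have the same projection to $\{a,b\}$ for
all letters $a,b$ that do not commute, including $a=b$.

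\section{Commutativity hypotheses}\label{sec:comm}

\begin{definition}
A \emph{commutativity hypothesis} is an equation $pq=qp$ for distinct
$p,q\in\Sigma$, or a pair of equations $tp=pt$, $\bar tp=p\bar t$ for $t\in T$
and $p\in\Sigma$. A \emph{postcondition hypothesis} is an equation $g=gc$, where
$c$ is a test and $g$ is a GKAT expression such that every string in $\Lang(g)$
contains an action.
\end{definition}

Taking $g=bp$ gives the Hoare hypotheses of~\cite{RSW}, and taking
$g=b_0p_1\cdots b_{n-1}p_n$ with $n\ge1$ gives the word hypotheses. Let $H$ be a
finite set of commutativity and postcondition hypotheses. We say that two symbols
\emph{commute} if $H$ contains the corresponding commutativity hypothesis. In
particular, no action commutes with itself. For a postcondition hypothesis
$h\in H$, let $\Sigma_h$ and $T_h$ be the sets of actions and primitive tests
that occur in $h$. Let $C_h$ be the set of actions that commute with every symbol
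in $\Sigma_h\cup T_h$, and note that $C_h\cap\Sigma_h=\emptyset$.

\begin{definition}
The set $H$ is \emph{interference-free} if, for every postcondition hypothesis
$h\in H$, each action that commutes with some action in $\Sigma_h$ belongs to
$C_h$.
\end{definition}

The name is borrowed from Owicki and Gries~\cite{OG}. Every set of commutativity
hypotheses is interference-free, and so is every set in which no two actions
commute. We assume that $H$ is interference-free everywhere except in
Theorem~\ref{thm:undecidable}.

\paragraph{Semantics.}
For $t\in T$, let $D(t)$ be the set of actions that do not commute with $t$. For
a word or trace $z$ over $\Sigma$, let $\#z\in\NN^\Sigma$ count the occurrences
of each action. We run programs in environments where the value of $t$ depends
only on how often each action in $D(t)$ has been performed.

\begin{definition}
A \emph{grid} $\nu$ is a family of functions $\nu_t\colon\NN^{D(t)}\to\{0,1\}$,
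one for each $t\in T$. For $\vec n\in\NN^\Sigma$, we write $\nu(\vec n)$ for the
atom $t\mapsto\nu_t(\vec n|_{D(t)})$. A guarded string
$w=\alpha_0p_1\cdots p_n\alpha_n$ \emph{follows} $\nu$ if
$\alpha_i=\nu(\#(p_1\cdots p_i))$ for all $i$. It is \emph{coherent} if
$\alpha_{i-1}$ and $\alpha_i$ agree on the tests that commute with $p_i$, for all
$i\ge1$. We write $\tr(w)$ for the trace of $p_1\cdots p_n$.
\end{definition}

A guarded string follows some grid if and only if it is coherent. Indeed, two of
its positions constrain the same value of $\nu_t$ exactly when all actions between
them commute with $t$. Because GKAT automata are deterministic, at most one string
in the language of a program follows a given grid.

Next, let $h$ be a postcondition hypothesis $g=gc$ in $H$. Write $B_h$ for the
language of $g\bar c$, taken with atoms over $T_h$. The \emph{$h$-view} of a
coherent string is obtained by restricting all atoms to $T_h$, and deleting each
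action in $C_h$ together with the atom after it. By coherence, each deleted atom
is a repetition of the one before it. The string \emph{breaks} $h$ if its
$h$-view has a guarded substring in $B_h$. A guarded string is \emph{admissible}
if it is coherent and breaks no postcondition hypothesis in $H$.

\begin{definition}
The \emph{grid semantics} of a program $e$ is the partial function $\sem e$ from
grids to traces with $\sem e(\nu)=\tr(w)$ if $w\in\Lang(e)$ is admissible and
follows $\nu$. It is undefined at $\nu$ if there is no such $w$.
\end{definition}

Suppose that $H$ contains only word hypotheses. Then a guarded string is
determined by its trace and any grid that it follows, so $\sem e=\sem f$ is
precisely language equivalence up to $H$ in the sense of~\cite{RSW}.

\paragraph{Soundness and completeness.}
The role of interference-freedom is to make admissibility independent of the
order in which commuting actions are performed.

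\begin{lemma}\label{lem:order}
If $w$ and $w'$ follow the same grid and $\tr(w)=\tr(w')$, then $w$ is admissible
if and only if $w'$ is.
\end{lemma}

\begin{proof}
It suffices to treat one swap, in which a factor $\alpha p\beta q\gamma$ of $w$
becomes $\alpha q\beta'p\gamma$ in $w'$, with $p$ and $q$ commuting. Fix a
postcondition hypothesis $h$. If $p\in C_h$, then $\beta$ agrees with $\alpha$ on
$T_h$ and $\beta'$ agrees with $\gamma$ on $T_h$, so the $h$-views are equal. The
case $q\in C_h$ is symmetric. If neither action is in $C_h$, then by
interference-freedom neither is in $\Sigma_h$. In a string of $B_h$, all actions
are in $\Sigma_h$ and every atom is adjacent to an action. An occurrence of such
a string in either view therefore avoids the two swapped actions and the atom
between them, and so it is also an occurrence in the other view.
\end{proof}

\begin{lemma}\label{lem:zero}
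In a model of $H$, a guarded string that is not admissible has value $0$.
\end{lemma}

\begin{proof}
An incoherent string has a factor below $tp\bar t$ or $\bar tpt$, where $t$
commutes with $p$, and both products are $0$. A coherent string that breaks a
hypothesis $h$ of the form $g=gc$ has a guarded substring $v$ whose $h$-view $v'$
is in $B_h$. Weaken each atom of $v$ to its restriction to $T_h$, move the
actions from $C_h$ to the front in their original order, and merge repeated
atoms. This gives $v\le zv'\le zg\bar c=zgc\bar c=0$ for some $z\in C_h^*$.
\end{proof}

A grid gives the same atom to any two action sequences with the same counts,
which an arbitrary model need not do. The next lemma shows that grids suffice
nonetheless, and it depends on the determinism of programs. For a trace $u$, let
$\Lang_u(x)$ be the finite set of strings $w\in\Lang(x)$ with $\tr(w)=u$.

\begin{lemma}\label{lem:cover}
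Let $x$ be a program and let $w$ be a coherent string with $\tr(w)=u$. Suppose
that every grid followed by $w$ is followed by some string in $\Lang_u(x)$. Then
$w\le\sum\Lang_u(x)$ in every model of $H$.
\end{lemma}

\begin{proof}
We use induction on the length of $u$. Let $\alpha_0$ be the first atom of $w$,
and choose a grid $\nu^0$ followed by $w$. Some string in $\Lang_u(x)$ follows
$\nu^0$, and so begins with $\alpha_0$. If $u$ is empty, that string is $w$ and
we are done. Otherwise $\delta(\alpha_0,x)=(p,y)$ and $u=pu'$ for some $p$, $y$
and $u'$. Hence
\[
  w=\alpha_0q_1\alpha_1\cdots q_j\alpha_j\,p\,\alpha_{j+1}v ,
\]
where $j\ge0$, each $q_i$ commutes with $p$, and $v\in(\Sigma\cdot\At)^*$. Let
$a_i$ be the conjunction of the literals of $\alpha_i$ whose tests commute with
$p$. Coherence gives $\alpha_{j+1}\le a_j$.

We claim that $w$ is below a sum of coherent strings $\alpha_0pw_1$ with
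\begin{equation}\label{eq:tail}
  w_1=\gamma_0q_1\gamma_1\cdots q_j\gamma_jv,\qquad
  \gamma_j=\alpha_{j+1},\qquad \gamma_i\le a_i\ \text{ for }0\le i\le j .
\end{equation}
If $j=0$, then $w$ itself has this form. If $j>0$, then
\[
  w\le\alpha_0q_1a_1\cdots q_ja_j\,p\,\alpha_{j+1}v
   =\alpha_0\,p\,q_1a_1\cdots a_{j-1}q_j\alpha_{j+1}v .
\]
Insert the sum of all atoms after $p$, and write $a_1,\dots,a_{j-1}$ as sums of
atoms. The incoherent summands vanish by Lemma~\ref{lem:zero}. The others satisfy
$\gamma_0\le a_0$, which proves the claim.

Fix $w_1$ as in~\eqref{eq:tail}, and note that $\tr(w_1)=u'$. Let $\nu^1$ be any
grid followed by $w_1$. Writing $\mathbf 1_p$ for the unit vector at $p$, define
a grid $\nu$ by
\[
  \nu_t(\vec n)=
  \begin{cases}
    \nu^1_t(\vec n) & \text{if } p\notin D(t),\\
    \nu^1_t(\vec n-\mathbf 1_p) & \text{if } p\in D(t)\text{ and } n_p>0,\\
    \nu^0_t(\vec n) & \text{if } p\in D(t)\text{ and } n_p=0.
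  \end{cases}
\]
Then $\nu(\vec n+\mathbf 1_p)=\nu^1(\vec n)$ for all $\vec n\in\NN^\Sigma$, so
$w$ agrees with $\nu$ from the atom $\alpha_{j+1}$ onwards. At an atom $\alpha_i$
with $i\le j$, no $p$ has occurred yet. There $w$ agrees with $\nu$ on the tests
that commute with $p$ because $\gamma_i\le a_i$, and on the other tests by the
choice of $\nu^0$. Thus $w$ follows $\nu$, and so does some $w'\in\Lang_u(x)$.
Since $w'$ begins with $\alpha_0$, we have $w'=\alpha_0pw_1'$ with
$w_1'\in\Lang_{u'}(y)$, and $w_1'$ follows $\nu^1$.

The induction hypothesis therefore applies to $y$ and $w_1$. It gives
$\alpha_0pw_1\le\alpha_0p\sum\Lang_{u'}(y)\le\sum\Lang_u(x)$, as required.
\end{proof}

\begin{theorem}[Soundness and completeness of the grid semantics]
\label{thm:semantics}
For programs $e$ and $f$, the following are equivalent:
\begin{enumerate}
\item[(a)] $e=f$ holds in every $*$-continuous KAT model of $H$;
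\item[(b)] $e=f$ holds in every relational model of $H$;
\item[(c)] $e=f$ holds in every finite, acyclic, deterministic model of $H$;
\item[(d)] $\sem e=\sem f$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications from (a) to (b) and from (b) to (c) are immediate.

Assume (c), and let $\sem e(\nu)=u$. Consider the model whose states are the
prefixes $v$ of the trace $u$. The atom at $v$ is $\nu(\#v)$, and the action $p$
sends $v$ to $vp$ whenever $vp$ is a prefix of $u$. This model is finite, acyclic
and deterministic, and it satisfies the commutativity hypotheses. The paths from
the empty trace $\varepsilon$ to $u$ are labelled by the strings that follow
$\nu$ and have trace $u$. One of these strings is admissible, so all are, by
Lemma~\ref{lem:order}. A failure of a hypothesis $g=gc$ would give a path
labelled by a string in $\Lang(g\bar c)$. Extending it to a path from
$\varepsilon$ to $u$ would give a label that breaks this hypothesis. Hence the
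model satisfies $H$. In it, $e$ relates $\varepsilon$ to $u$, and so $f$ does
too. This means that $\sem f(\nu)=u$, and (d) follows by symmetry.

Assume (d), and fix a model of $H$. It suffices to show $w\le f$ for each
$w\in\Lang(e)$. By Lemma~\ref{lem:zero} we may assume that $w$ is admissible. For
every grid $\nu$ followed by $w$, we then have $\sem f(\nu)=\sem e(\nu)=\tr(w)$.
Lemma~\ref{lem:cover} gives $w\le\sum\Lang_{\tr(w)}(f)\le f$. Hence $e\le f$, and
(a) follows by symmetry.
\end{proof}

We write $e\equiv_Hf$ when these conditions hold.

\begin{remark}
The calculus $\mathsf{GKAT}+H$ of~\cite{Smolka,RSW} is sound for $\equiv_H$. Its
equations hold in relational models of $H$. Its rules assert uniqueness of
solutions for systems in which each recursive call is preceded by an action. In
the models of (c), this holds by induction on the length of the longest path from
a state.
\end{remark}

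\section{Decidability for Commutativity Hypotheses}\label{sec:decide}

We first turn equality of grid semantics into equality of formal series. We then
compute those series with weighted multitape automata.

\paragraph{The series of a program.}
Treat the primitive tests as letters, and let $\Gamma=\Sigma\cup T$. Extend the
commutation relation of $H$ by letting any two distinct tests commute. We work
with integer combinations of traces over $\Gamma$. For $U\subseteq T$ and
$\alpha\in\At$, put
\[
  \enc\alpha_U=\prod_{t\in U,\ \alpha\le t}t\ \cdot
               \prod_{t\in U,\ \alpha\le\bar t}(1-t) .
\]
Let $T_p=\{t\in T\mid p\in D(t)\}$ be the set of tests that $p$ may change.

\begin{definition}
For a coherent string $w=\alpha_0p_1\cdots p_n\alpha_n$, let
\[
  \enc w=\enc{\alpha_0}_T\;p_1\enc{\alpha_1}_{T_{p_1}}\cdots
         p_n\enc{\alpha_n}_{T_{p_n}} .
\]
The \emph{series} $S_e$ of a program $e$ is the sum of $\enc w$ over all
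admissible $w\in\Lang(e)$.
\end{definition}

Only strings with $n$ actions contribute to a trace with $n$ actions, so every
coefficient of $S_e$ is a finite sum.

\begin{example}
Let $T=\{t\}$ and $H=\{pq=qp\}$. Summing over the three atoms of a guarded string
gives
\[
  S_{pq}=(t+(1-t))\,p\,(t+(1-t))\,q\,(t+(1-t))=pq=qp=S_{qp} .
\]
The programs $ptq$ and $qtp$, which do depend on the intermediate state, have the
distinct series $ptq$ and $qtp$.
\end{example}

\begin{theorem}[Correctness]\label{thm:series}
For all programs $e$ and $f$, we have $e\equiv_Hf$ if and only if $S_e=S_f$.
\end{theorem}

\begin{proof}
Take commuting variables $X_{t,\vec n}$ for $t\in T$ and $\vec n\in\NN^{D(t)}$. A
grid is the same thing as an assignment of $0$ or $1$ to each of these variables.
For $z\in\Gamma^*$, let $\tr(z)$ be the trace of its projection to $\Sigma$. Let
$\mon(z)$ be the monomial with one factor $X_{t,\vec n}$ for each occurrence of a
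test $t$ in $z$, where $\vec n$ counts the actions from $D(t)$ before that
occurrence. We claim that
\begin{equation}\label{eq:injective}
  z\sim z'\quad\Longleftrightarrow\quad
  \tr(z)=\tr(z')\ \text{ and }\ \mon(z)=\mon(z') .
\end{equation}
A swap of commuting letters changes neither $\tr$ nor $\mon$. For the converse we
apply the projection lemma. The projection of $z$ to one action, or to two
actions that do not commute, is determined by $\tr(z)$. The projection to one
test is determined by $\mon(z)$. Finally, let $p\in D(t)$. Then $\tr(z)$ gives
the total number of $p$'s, and $\mon(z)$ gives, for each $i$, the number of $t$'s
that are preceded by exactly $i$ occurrences of $p$. These numbers determine the
projection to $\{p,t\}$, which proves~\eqref{eq:injective}.

Extend $\mon$ linearly. For a trace $u$ over $\Sigma$, let $Q_{e,u}$ be the sum
of the polynomials $\mon\enc w$ over all admissible $w\in\Lang_u(e)$.
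By~\eqref{eq:injective}, $S_e=S_f$ if and only if $Q_{e,u}=Q_{f,u}$ for all $u$.

Let $w=\alpha_0p_1\cdots p_n\alpha_n$ be coherent. The polynomial $\mon\enc w$ is
a product with one factor for each pair $(t,i)$ such that $i=0$ or $p_i\in D(t)$.
With $\vec n=\#(p_1\cdots p_i)|_{D(t)}$, that factor is $X_{t,\vec n}$ if
$\alpha_i\le t$, and $1-X_{t,\vec n}$ otherwise. For fixed $t$, the vector
$\vec n$ strictly increases from one factor to the next. The factors thus involve
distinct variables, and $\mon\enc w$ is multilinear. At a grid $\nu$, it has value
$1$ if $w$ agrees with $\nu$ at all these pairs $(t,i)$, and value $0$ otherwise.
By coherence, agreement at these pairs is the same as following $\nu$.

At most one string in $\Lang(e)$ follows $\nu$. Hence $Q_{e,u}$ is a multilinear
polynomial whose value at $\nu$ is $1$ if $\sem e(\nu)=u$, and $0$ otherwise. A
multilinear polynomial is determined by its values at $0/1$ points. So
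$Q_{e,u}=Q_{f,u}$ for all $u$ if and only if $\sem e=\sem f$.
\end{proof}

\paragraph{Weighted multitape automata.}
Fix $k$ disjoint alphabets, one for each tape. A \emph{weighted $k$-tape
automaton} with $N$ states consists of a row vector $\iota$, a column vector
$\eta$, and an $N\times N$ matrix $M_a$ for each letter $a$. In this paper, each
alphabet has at most two letters, and all entries are in $\{-1,0,1\}$. The
\emph{value} of a tuple $(w^1,\dots,w^k)$ of words is the sum of
$\iota M_{a_1}\cdots M_{a_m}\eta$ over all interleavings $a_1\cdots a_m$ of these
words. The automaton is \emph{zero} if every tuple has value $0$. We use two
known results.

\begin{theorem}[\cite{HK}; see \cite{Worrell,ACDM} for the weighted form]
\label{thm:HK}
If a weighted multitape automaton with $N$ states is not zero, then some tuple of
total length less than $N$ has a nonzero value.
\end{theorem}

\begin{theorem}[\cite{ACM}]\label{thm:ACM}
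For each fixed $k$, it is decidable in deterministic polynomial time whether a
weighted $k$-tape automaton is zero.
\end{theorem}

When the hypotheses are part of the input, our automata have exponentially many
states and an unbounded number of tapes. For that case we prove the following in
Appendix~\ref{app:space}.

\begin{lemma}\label{lem:space}
Consider weighted automata with at most $s$ tapes, whose states are the bit
strings of length $s$, and whose entries can be computed in space $\poly(s)$.
Whether such an automaton is zero can be decided in space $\poly(s)$.
\end{lemma}

\begin{lemma}\label{lem:automaton}
For programs $e,f$ there is a weighted automaton $A$ with at most $|\Gamma|^2+1$
tapes that is zero if and only if $S_e=S_f$. Its states have descriptions of
polynomial length, and its entries are computable in polynomial time, in the
size of $(\Sigma,T,H,e,f)$. For fixed $\Sigma$, $T$ and $H$, it has
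$\bigO(|e|+|f|)$ states and can be built in polynomial time.
\end{lemma}

\begin{proof}
For each postcondition hypothesis $h$, take a GKAT automaton over $T_h$ with a
state $x_h$ that accepts $B_h$. A \emph{configuration} is a triple
$(x,\alpha,(R_h)_h)$, where $x$ is a state of the automaton of $e$, $\alpha$ is
an atom, and $R_h$ is a set of states of the automaton for $h$, none of which
accepts $\alpha|_{T_h}$. The configurations $(e,\alpha,(\{x_h\})_h)$ are
\emph{initial}, and those with $\delta(\alpha,x)=\top$ are \emph{final}. There is
a \emph{$p$-step} from $(x,\alpha,(R_h)_h)$ to a configuration
$(y,\beta,(R'_h)_h)$ if:
\begin{itemize}
\item $\delta(\alpha,x)=(p,y)$, and $\beta$ agrees with $\alpha$ outside $T_p$;
\item $R'_h=R_h$ whenever $p\in C_h$;
\item whenever $p\notin C_h$, the set $R'_h$ consists of $x_h$ and the states
reached from $R_h$ by a transition with atom $\alpha|_{T_h}$ and action $p$.
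\end{itemize}
The sets $R_h$ carry out the subset construction that searches the $h$-view for a
substring in $B_h$. Thus the paths from initial to final configurations
correspond bijectively to the admissible strings in $\Lang(e)$.

We now label these paths. Expand each $\enc\beta_U$ into signed words, listing
tests in a fixed order. Replace each $p$-step into a configuration with atom
$\beta$ by one edge for each signed word of $p\enc\beta_{T_p}$. Add a start state
and a new letter $\triangleright$. Connect the start state to the initial
configuration with atom $\alpha$ by one edge for each signed word of
$\triangleright\enc\alpha_T$. The signed labels of the paths from the start state
to the final configurations then sum to $\triangleright S_e$.

Use one tape for $\triangleright$, and one for each set $\{a,b\}\subseteq\Gamma$
of letters that do not commute, including $a=b$. Each tape has its own copies of
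its letters. Replace every letter in an edge label by the sequence of all its
copies. All labels are nonempty, so we can subdivide each edge into edges that
carry single letters, putting its sign on the first of them. Let $\iota$ and
$\eta$ indicate the start state and the final configurations. By the projection
lemma, distinct traces over $\Gamma$ give distinct tuples of words. The value of
such a tuple is the corresponding coefficient of $S_e$, and all other tuples have
value $0$.

Let $A$ be the disjoint union of the automata for $e$ and $f$, with the initial
vector of the second negated. A state of $A$ is described by at most two
configurations, a subset of $T$ and a position in a label, and the conditions
above can be checked in polynomial time. If $\Sigma$, $T$ and $H$ are fixed, there
are $\bigO(|e|+|f|)$ configurations, each with boundedly many outgoing edges of
bounded length.
\end{proof}

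\paragraph{Decidability.}
We can now prove the main result.

\begin{theorem}[Decidability]\label{thm:main}
Let $H$ be a set of commutativity hypotheses or, more generally, a finite
interference-free set of commutativity and postcondition hypotheses. Then it is
decidable whether $e\equiv_Hf$. Moreover:
\begin{enumerate}
\item for fixed $\Sigma$, $T$ and $H$, the problem is in deterministic polynomial
time;
\item with $\Sigma$, $T$ and $H$ as part of the input, it is PSPACE-complete.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:series}, we must decide whether the automaton of
Lemma~\ref{lem:automaton} is zero. The two upper bounds follow from
Theorem~\ref{thm:ACM} and Lemma~\ref{lem:space}, respectively.

For the lower bound, take a deterministic polynomial-space Turing machine and an
input. In polynomial time we can write a \texttt{while} program over Boolean
variables that initialises all its variables, simulates the machine, and
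terminates exactly when the machine accepts. It needs only assignments of the
constants $0$ and $1$. Let $T$ be its set of variables. For each $t\in T$, take an
action $p_t$ that commutes with every test except $t$. Replace $t\leftarrow1$ by
$p_t\,t$ and $t\leftarrow0$ by $p_t\,\bar t$, and call the resulting expression
$e$. The coherent strings in $\Lang(e)$ are exactly the terminating executions of
the Boolean program. Hence $e\equiv_H0$ if and only if the machine does not
accept.
\end{proof}

\paragraph{Undecidability under interference.}
Hoare hypotheses and commutativity hypotheses are each decidable, but their
unrestricted combination is not.

\begin{theorem}\label{thm:undecidable}
There is a finite set $H$, consisting of $pq=qp$ and Hoare hypotheses, for which
it is undecidable whether a given GKAT expression equals $0$ in all relational
models of $H$. The same holds for finite deterministic models.
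\end{theorem}

\begin{proof}
Fix a deterministic Turing machine with an undecidable halting problem, whose
head never moves to the left of its starting cell. Modify it so that, in place of
halting, it enters a state $\mathsf{done}$ and moves right forever. Let $\Delta$
consist of the cell contents (a tape symbol, possibly with the head and its
state) and a symbol $\mathsf{wall}$. A step of the machine is given by a local
rule $\rho\colon\Delta^3\to\Delta$. We put
$\rho(a,\mathsf{wall},c)=\mathsf{wall}$, and let other cells treat a wall as a
neighbour without a head. A head that moves onto a wall thus disappears.

Choose $T$ and a surjection $\At\to\Delta^3$. Each atom then has a left, a middle
and a right component $\ell,m,r$, and any condition on these is a test, which we
write in brackets. Let $H$ consist of $pq=qp$ and, for all $a,b,c\in\Delta$ and
$d=[\ell=a,m=b,r=c]$, the Hoare hypotheses
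\[
  dp=dp\,[\ell=b,m=c],\qquad dq=dq\,[m=\rho(a,b,c)] .
\]
For an initial configuration $c_1\cdots c_n$, let
\[
  e=[m=\mathsf{wall}]\,p\,[m=c_1]\cdots p\,[m=c_n]\,p\;
    p^{([m=\mathsf{blank}])}\,[m=\mathsf{wall}]\;
    q^{([\ell\text{ has no head in state }\mathsf{done}])} .
\]

Suppose that $e$ is nonempty in a relational model of $H$, as witnessed by a path
with actions $p^iq^j$. Regard this path as the bottom and right sides of a
rectangle. Using $pq=qp$, fill in the rectangle row by row, from right to left,
with horizontal $p$-edges and vertical $q$-edges. By the Hoare hypotheses, the
middle components in successive rows are the successive images under $\rho$ of
the initial configuration, padded with blanks between two walls. The top row
contains a head in state $\mathsf{done}$, so the original machine halts.

Conversely, suppose that it halts. Put walls in columns $0$ and $i$, where $i>n$
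lies beyond every cell visited up to that point. Let $j$ be the first time at
which the head is in column $i-1$ in state $\mathsf{done}$. On
$\{0,\dots,i\}\times\{0,\dots,j\}$, let $p$ and $q$ be the partial successor
functions in the two coordinates. Label each point by the contents of its cell
and its two neighbours at that time, choosing these arbitrarily beyond the walls.
This is a finite deterministic model of $H$ in which $e$ relates $(0,0)$ to
$(i,j)$.
\end{proof}

\section{Decidability for Conservative Schemas}\label{sec:schemas}

A \emph{program schema} is a finite flowchart built from assignments
$x\leftarrow\mathsf f(y_1,\dots,y_k)$, branches on tests
$\mathsf P(y_1,\dots,y_k)$, and halting nodes. Here $x$ and the $y_i$ are
variables, and $\mathsf f$ and $\mathsf P$ are uninterpreted symbols. Two schemas
are \emph{strongly equivalent} if, for every interpretation and every initial
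store, either both diverge or both halt with the same values of all variables. A
schema is \emph{conservative} if $x\in\{y_1,\dots,y_k\}$ in each assignment. The
symbols may have any arity and may be used any number of times.

Given two conservative schemas, let $\Sigma$ and $T$ be the sets of assignments
and tests that occur in them. Each schema is then a program in the sense of
Section~\ref{sec:prelims}, with its nodes as states. To compute
$\delta(\alpha,x)$, follow the branches selected by $\alpha$ from the node $x$
until an assignment or a halting node is reached, and reject if a branch node
repeats. Let $H$ express Bernstein's conditions~\cite{Bernstein}: two assignments
commute if the target of neither occurs in the other, and a test commutes with
each assignment whose target does not occur in it.

For $z\in\Sigma^*$, let $\sigma_z$ be the store of first-order terms obtained by
executing $z$ from the store in which each variable holds its own name. It
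depends only on the trace of $z$. The following facts are proved in
Appendix~\ref{app:terms}.

\begin{lemma}\label{lem:terms}
For conservative assignments, the following hold.
\begin{enumerate}
\item If $\sigma_z=\sigma_{z'}$, then $z\sim z'$.
\item If $v,v'$ are prefixes of one trace and $\sigma_v(y)=\sigma_{v'}(y')$ for
variables $y,y'$, then $y=y'$, and each assignment with target $y$ occurs equally
often in $v$ and $v'$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:schemas}
Conservative schemas $e$ and $f$ are strongly equivalent if and only if
$e\equiv_Hf$. Strong equivalence of conservative schemas is PSPACE-complete.
\end{theorem}

\begin{proof}
The stores over any interpretation form a relational model of $H$, so
$e\equiv_Hf$ implies strong equivalence.

Conversely, let $e$ and $f$ be strongly equivalent, and let $\sem e(\nu)=u$.
Interpret the function symbols freely, on terms. For each prefix $v$ of $u$ and
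each test $t=\mathsf P(y_1,\dots,y_k)$ in $T$, give
$\mathsf P(\sigma_v(y_1),\dots,\sigma_v(y_k))$ the truth value
$\nu_t(\#v|_{D(t)})$. This is consistent: by Lemma~\ref{lem:terms}(2), the atomic
formula determines both $t$ and $\#v|_{D(t)}$. Make all other atomic formulas
false. In this interpretation, the execution of $e$ from $\sigma_\varepsilon$
follows $\nu$ and halts with store $\sigma_u$. Hence $f$ also halts with store
$\sigma_u$, and by Lemma~\ref{lem:terms}(1) its execution has trace $u$. That
execution visits only stores $\sigma_v$ with $v$ a prefix of $u$, so it follows
$\nu$. Thus $\sem f(\nu)=u$, and $e\equiv_Hf$ follows by symmetry.

Membership in PSPACE now follows from Theorem~\ref{thm:main}. For hardness, take
the expression in the proof of that theorem. Replace $p_t$ by
$x_t\leftarrow\mathsf f(x_t)$ and $t$ by $\mathsf P(x_t)$, and let a failed
assertion enter an endless loop. The coherent strings are unchanged. So this
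conservative schema is strongly equivalent to an endless loop if and only if the
machine does not accept.
\end{proof}

\section{Future work}

We have shown that GKAT stays decidable under all commutativity hypotheses, for a
semantics that agrees with the relational and the $*$-continuous theory. We have
not given a finite axiomatisation. It would be interesting to know whether
$*$-continuity can be removed from Theorem~\ref{thm:semantics}(a), so that every
valid equation between GKAT expressions has a finite proof in KAT from $H$.

The degree of the polynomial in Theorem~\ref{thm:main} depends on the number of
tapes. We do not know which patterns of commutation allow the nearly linear
bounds of~\cite{Smolka,RSW}. Finally, every conservative schema is
\emph{liberal}, meaning that no execution computes a term twice~\cite{LPP}. Our
argument does not cover all liberal schemas, since these can discard values, and
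then the final store no longer determines the trace.

\appendix

\section{Additional proofs for Section~\ref{sec:decide}}\label{app:space}

The witness given by Theorem~\ref{thm:HK} may be too long to store. We single it
out by a short vector of weights. For a set $J\subseteq\NN$ of positions, a word
$w\in\{0,1\}^J$ and moduli $r_0,r_1,\dots$, put
\[
  \omega_j(w)=\Bigl(\sum_{i\in J}w_i\,(2^i\bmod r_0),\ \dots,\
                    \sum_{i\in J}w_i\,(2^i\bmod r_j)\Bigr)\in\NN^{j+1} .
\]
We order these vectors lexicographically, and this order is compatible with
addition. The next lemma is the basis isolation argument of~\cite{AGKS}, which we
prove in the form we need.

\begin{lemma}\label{lem:isolate}
Let $K$ be a field and let $m\le2^s$. Let $N_0,N_1\in K^{W\times W}$, and let
$\lambda\colon K^{W\times W}\to K$ be linear. For a binary word $w$, write $N_w$
for the corresponding product of $N_0$ and $N_1$. Suppose that
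$\varphi(w)=\lambda(N_w)$ is nonzero for some $w\in\{0,1\}^{[0,m)}$. Then there
are moduli $r_0,\dots,r_s$ of $\bigO(s+\log W)$ bits such that, among the words
$w\in\{0,1\}^{[0,m)}$ with $\varphi(w)\ne0$, exactly one minimises $\omega_s$.
\end{lemma}

\begin{proof}
We may assume $m>0$. The \emph{blocks of level $j$} are the nonempty sets
$[a2^j,(a+1)2^j)\cap[0,m)$ with $a\in\NN$. By induction on $j$, we choose $r_j$
and, for each block $J$ of level $j$, a set $G_J\subseteq\{0,1\}^J$ of at most
$W^2$ words such that:
\begin{enumerate}
\item[(i)] $\omega_j$ is injective on $G_J$;
\item[(ii)] for each $w\in\{0,1\}^J\setminus G_J$, the matrix $N_w$ is a linear
combination of matrices $N_g$ with $g\in G_J$ and $\omega_j(g)<\omega_j(w)$.
\end{enumerate}
At level $0$, call both words on $J$ \emph{candidates}. At level $j>0$, the block
$J$ is the union of two blocks $J_1,J_2$ of level $j-1$, or is itself a block
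$J_1$ of level $j-1$. Its candidates are the words in $G_{J_1}G_{J_2}$ or in
$G_{J_1}$, respectively. Multiplying out (ii) at level $j-1$ expresses the matrix
of any other word on $J$ through candidates with strictly smaller
$\omega_{j-1}$. These also have strictly smaller $\omega_j$, whatever $r_j$ is.

Each block has at most $2W^4$ candidates. Consider the differences between the
numbers $\sum_{i\in J}w_i2^i$ for distinct candidates in a common block of level
$j$. There are at most $2^s(2W^4)^2$ such differences. Each is nonzero and has at
most $2^s$ prime factors. So one of the first $4^{s+1}W^8+1$ primes divides none
of them. Take it as $r_j$. It has $\bigO(s+\log W)$ bits, and it makes $\omega_j$
injective on the candidates of each block. List these candidates by increasing
$\omega_j$, and put one in $G_J$ when its matrix is outside the span of the
earlier ones. Then $|G_J|\le W^2$, and (i) and (ii) hold.

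At level $s$ the only block is $J=[0,m)$. By (ii), every $w\notin G_J$ with
$\varphi(w)\ne0$ has strictly larger weight than some $g\in G_J$ with
$\varphi(g)\ne0$. The minimum is therefore attained only in $G_J$, and by (i) it
is attained once.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:space}]
Let the automaton have $k\le s$ tapes, and write $S(w^1,\dots,w^k)$ for its
values. Identify each tape alphabet with $\{0,1\}$, giving any unused letter the
zero matrix. A \emph{profile} consists of lengths $m_1,\dots,m_k$ whose sum $m$
is less than $2^s$, together with moduli and a target weight vector for each
tape. Its \emph{total} is the sum of $S$ over all tuples with these lengths and
weights. If the automaton is zero, then every total is zero. We claim that
otherwise some profile of $\poly(s)$ bits has a nonzero total.

By Theorem~\ref{thm:HK}, we can fix lengths with $m<2^s$ such that $S$ is nonzero
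on some tuple of these lengths. Call every such tuple a \emph{witness}. Add to
the states a position counter for each tape $j$, which starts at $0$ and must end
at $m_j$. The resulting automaton is acyclic and has $W\le2^{s(k+1)}$ states.

We choose $w^1,\dots,w^k$ in turn. Suppose that $(w^1,\dots,w^{l-1})$ has been
chosen and extends to a witness. Let $K$ be the field of rational functions over
$\mathbb Q$ in commuting variables $Y_{j,i,a}$. Consider an edge that reads $a$ at
position $i$ of tape $j$. If $j>l$, multiply its weight by $Y_{j,i,a}$. If $j<l$,
delete it unless $a=w^j_i$. Let $Z$ be the matrix of all edges on tapes other than
$l$. It is nilpotent, so $Z^*=\sum_{n\ge0}Z^n$ is defined. Let $E_a$ be the matrix
of the edges that read $a$ on tape $l$, and put $N_a=E_aZ^*$. With $\iota$ and
$\eta$ the initial and final vectors of this automaton, every $w$ of length $m_l$
satisfies
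\[
  \iota Z^*N_w\eta=\sum_{v^{l+1},\dots,v^k}
     S(w^1,\dots,w^{l-1},w,v^{l+1},\dots,v^k)
     \prod_{j>l}\ \prod_{i<m_j}Y_{j,i,v^j_i} ,
\]
where $v^j$ ranges over the words of length $m_j$. The monomials on the right are
distinct. So this value is nonzero exactly when $(w^1,\dots,w^{l-1},w)$ extends
to a witness. Lemma~\ref{lem:isolate} gives moduli for tape $l$, of $\bigO(s^2)$
bits each, such that exactly one of these words $w$ has minimum weight. Let $w^l$
be that word, and let its weight be the target for tape $l$.

By induction on $l$, any witness with the target weights has $w^l$ on tape $l$.
The total of this profile is therefore $S(w^1,\dots,w^k)\ne0$. The profile has
$\poly(s)$ bits, which proves the claim.

It remains to enumerate these profiles and test each total in space $\poly(s)$.
Extend the states by the position counters and by the partial weight vectors,
which start at zero, may not exceed the targets in any coordinate, and must end
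at the targets. The extended states have $\poly(s)$ bits. The total is
$\iota'M^m\eta'$, where $M$ is the sum of the transition matrices of the extended
automaton and $\iota',\eta'$ are its initial and final vectors. All their entries
are computable in space $\poly(s)$. The total has absolute value at most
$2^{2^{\poly(s)}}$. Hence it is nonzero if and only if it is nonzero modulo some
integer $R$ of $\poly(s)$ bits, and we try all such $R$. An entry of $M^m$ modulo
$R$ is computed recursively from
$M^m=M^{\lfloor m/2\rfloor}M^{\lceil m/2\rceil}$, summing over the intermediate
state. The recursion has depth $\bigO(s)$ and stores $\poly(s)$ bits at each
level.
\end{proof}

\section{Additional proofs for Section~\ref{sec:schemas}}\label{app:terms}

\begin{proof}[Proof of Lemma~\ref{lem:terms}]
We first show that no sequence of conservative assignments produces a term twice.
Suppose that the first repetition is at step $j$, which produces the term
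$\mathsf f(s_1,\dots,s_k)$ already produced at step $i<j$. Before step $j$, all
terms produced are new. So each term is held by only one variable, and is never
held again once it has been overwritten. Step $i$ overwrites one of the $s_l$,
because it is conservative. But step $j$ reads every $s_l$ from a variable, which
is a contradiction.

It follows that distinct variables always hold distinct terms, and that an
overwritten term is never held again. Also, the term produced last is not a
proper subterm of any current value, because all such subterms are variables or
were produced earlier.

(1) We use induction on $|z|$. If $z$ is empty, then so is $z'$. Otherwise write
$z=z_0p$, where $p$ is $x\leftarrow\mathsf f(y_1,\dots,y_k)$. Put
$\sigma=\sigma_z=\sigma_{z'}$ and $\sigma(x)=\mathsf f(s_1,\dots,s_k)$. Then
$z'=z_1p'z_2$, where $p'$ is the last assignment to $x$ in $z'$, and $p'$ has the
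form $x\leftarrow\mathsf f(y'_1,\dots,y'_k)$. No assignment in $z_2$ reads $x$.
Otherwise, by conservativity, $\sigma(x)$ would be a proper subterm of a value in
$\sigma$, although it is the term produced last by $z$.

Call $s_l$ \emph{stale} if no variable holds it in $\sigma$. From $z$ we see that
$s_l$ is stale if and only if $y_l=x$, so the stale arguments are all the same
term. From $z'$ we see that $s_l$ is stale if and only if $y'_l=x$ or $y'_l$ is
assigned in $z_2$. Since $x$ is among the $y'_l$ and distinct variables hold
distinct terms, no $y'_l$ is assigned in $z_2$. Hence $y_l=x$ if and only if
$y'_l=x$. For every other $l$ we have $\sigma(y_l)=s_l=\sigma(y'_l)$, so
$y_l=y'_l$. Thus $p'=p$, this assignment commutes with every assignment in $z_2$,
and $z'\sim z_1z_2p$. The store before $p$ is recovered from $\sigma$ by setting
$x$ to the stale argument. Hence $\sigma_{z_0}=\sigma_{z_1z_2}$, and the induction
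hypothesis gives $z\sim z'$.

(2) Let $v,v'$ be prefixes of the trace $u$, and execute any word that represents
$u$. Let $\theta(y,i)$ be the term produced by the $i$th assignment to $y$, and
let $\theta(y,0)=y$. Two commuting assignments have distinct targets, and swapping
them when adjacent does not change the terms that they produce. So $\theta$ does
not depend on the word chosen. It is injective, since no term is produced twice.
Now $\sigma_v(y)=\theta(y,i)$, where $i$ is the number of assignments to $y$ in
$v$, and likewise for $v'$ and $y'$. Hence $y=y'$, and $v'$ also contains $i$
assignments to $y$. Assignments to $y$ do not commute with one another, so in both
prefixes they are the first $i$ assignments to $y$ in $u$.
\end{proof}

\end{document}
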